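# Prime ideals of quantized enveloping algebras of affine type

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\mathfrak g$ be an untwisted affine Kac–Moody algebra and $q$ a transcendental complex number. The positive part $\mathcal U_q^+(\mathfrak g)$ has infinitely many root vectors, so the methods that describe its prime spectrum in finite type do not apply. We prove that every proper factor of $\mathcal U_q^+(\mathfrak g)$ has finite Gelfand–Kirillov dimension, and that every proper prime factor is a Goldie ring whose central closure is noetherian. In particular, every nonzero primitive ideal is finitely generated and has a noetherian factor. We also show that, modulo any nonzero prime ideal, the quasi-$R$-matrix evaluated in a finite dimensional simple module is a polynomial divided by a central power series, and that this series is determined by a rational function. The ideals indexed by the Weyl group, which in finite type correspond to Cauchon diagrams, are characterized among the torus-invariant primes by a finiteness condition.

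## 1 Introduction

Let $\mathfrak g$ be the untwisted affine Kac–Moody algebra attached to a complex simple Lie algebra $\mathfrak g_0$ of rank $n$, and let $q\in\mathbb C$ be transcendental. We write $U=\mathcal U_q^+(\mathfrak g)$ for the $\mathbb C$-algebra generated by $E_0,\dots,E_n$ subject to the quantum Serre relations, with the conventions of [Ja].

For a Lie algebra of finite type, the prime spectrum of the positive part is well understood. Gorelik [Go], building on work of Joseph [Jo], showed that the torus-invariant primes are indexed by the Weyl group. Mériaux [Me] recovered their number by describing the diagrams produced by Cauchon's deleting derivations algorithm [Ca]. Mériaux–Cauchon [MC] and Yakimov [Ya] then treated the subalgebras attached to arbitrary Weyl group elements. All these algebras are noetherian iterated Ore extensions, and all their primes are completely prime.

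In affine type, $U$ has infinite Gelfand–Kirillov dimension, and it has simple modules of arbitrarily large finite dimension. Each element of the Weyl group still defines a prime ideal, but there are many others. Our purpose is to prove structure theorems valid for all of them, with no hypothesis of torus invariance and no restriction to a category of modules.

**Theorem A.** *If $J$ is a nonzero ideal of $U$, then $U/J$ has finite Gelfand–Kirillov dimension.*

**Theorem B.** *Let $P$ be a nonzero prime ideal of $U$, let $A=U/P$, and let $C$ be the extended centroid of $A$. Then the central closure $CA$ is noetherian and $A$ is a Goldie ring. If $P$ is primitive, then $A$ is noetherian and $P$ is finitely generated as a two-sided ideal.*

For a finite dimensional simple module $V$ over the quantum loop algebra, the quasi-$R$-matrix gives a series $L_V(z)\in(\operatorname{End}V\otimes U)[[z]]$ (see Section 5). The next theorem uses it to exhibit explicit relations in every proper prime factor.

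**Theorem C.** *In the setting of Theorem B, there is a series $c_V(z)\in1+zC[[z]]$ such that $c_V(z)L_V(z)$ is a polynomial in $z$ with coefficients in $\operatorname{End}V\otimes CA$. Moreover, $c_V(sz)/c_V(z)$ is a rational function, where $s$ is a fractional power of $q$ depending only on $\mathfrak g$.*

Theorem A is a quantum counterpart of the theorem of Biswal and Sierra [BS] on enveloping algebras of loop and current algebras, and we deduce it from the classical case. The main work lies in Theorem B. Polynomiality statements related to Theorem C are known for modules in the category $\mathcal O$ of Hernandez and Jimbo [HJ], notably by Frenkel and Hernandez [FH]. Relations of this kind also hold in the truncated algebras of Finkelberg and Tsymbaliuk [FT]. Theorem C shows that such relations hold on every simple module that is not faithful.

Section 2 contains the facts we need about current algebras. In Section 3 we transfer them to $U$ and prove Theorem A. We also recall the modules $U(m)\subset U$ obtained from the adjoint action, following Joseph and Letzter [JL]. These modules are finite dimensional in finite type and infinite dimensional here. In Section 4 we prove that they become finite dimensional over $C$ in every proper prime factor, and we deduce Theorem B. Section 5 proves Theorem C, and Section 6 describes some explicit primes.

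We do not parametrize the primes having given series $c_V$. We also leave aside twisted affine types and algebraic values of $q$.

## 2 Current algebras

### 2.1 Roots and weights

In this section the ground field is any field $\kappa$ of characteristic zero, and $\mathfrak g_0=\mathfrak n_0^-\oplus\mathfrak h_0\oplus\mathfrak n_0$ is split over $\kappa$.

**Notation.**

- We set $\mathfrak m=t\mathfrak g_0[t]$ and $\mathfrak m_{\le d}=\bigoplus_{1\le r\le d}\mathfrak g_0t^r$. The positive part of $\mathfrak g$ is $\mathfrak n=\mathfrak n_0\oplus\mathfrak m$, with Chevalley generators $e_0,\dots,e_n$.
- We write $Q=\bigoplus_{i=0}^n\mathbb Z\alpha_i$ for the root lattice, $\operatorname{ht}$ for its height function, $\delta$ for the null root and $W$ for the Weyl group. We fix a weight $\rho$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$ for all $i$.
- We identify $Q_0=Q/\mathbb Z\delta$ with the root lattice of $\mathfrak g_0$. The height of $\mu\in Q_0$ in this lattice is $|\mu|\in\mathbb Z$.
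- The word *degree* refers to $Q$ and the word *weight* refers to $Q_0$. The corresponding components of a graded algebra $R$ are $R_\gamma$ and $R_{[\mu]}$. A subspace is *homogeneous* if it is $Q$-graded. A *weight ideal* or *weight module* is a $Q_0$-graded one.

**Definition 2.1.1.** A weight module is *bounded* if it has only finitely many weights.

### 2.2 Ideals of $U(\mathfrak n)$

The results of this subsection are close to those of [BS]. We give a direct proof in the form that we need.

**Lemma 2.2.1.** *Let $p\ge1$ and let $M$ be a nonzero weight submodule of the $\mathfrak n$-module $S^p(\mathfrak n)$. There is an integer $d$ such that $S^p(\mathfrak m)\subset M+\mathfrak m_{\le d}S^{p-1}(\mathfrak m)$.*

**Proof.** Identify $S^p(\mathfrak g_0[t])$ with the $\mathfrak S_p$-invariants of $\mathfrak g_0^{\otimes p}[t_1,\dots,t_p]$. This is a finitely generated module of rank $(\dim\mathfrak g_0)^p$ over the ring $\Lambda$ of symmetric polynomials. The element $xt^r$ acts as $\sum_jt_j^rx^{(j)}$, where $x^{(j)}$ is the action of $x$ on the $j$-th factor.

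By the Vandermonde determinant, each $x^{(j)}$ is a combination of the operators $xt,\dots,xt^p$ over the field $\kappa(t_1,\dots,t_p)$. Hence any nonzero $\mathfrak n$-submodule spans $\mathfrak g_0^{\otimes p}\otimes\kappa(t_1,\dots,t_p)$ over this field. Since $M$ is a weight module, it contains $g\,e_\vartheta^{\otimes p}$ for some $0\ne g\in\Lambda$, where $\vartheta$ is the highest root of $\mathfrak g_0$.

On such vectors, $h_\vartheta t^r$ acts as multiplication by $2\sum_jt_j^r$. So $M$ contains $M'=U(\mathfrak n)\Lambda g\,e_\vartheta^{\otimes p}$. This is a $\Lambda$-submodule, and it has full rank by the previous paragraph. Therefore $f\,S^p(\mathfrak g_0[t])\subset M$ for some $0\ne f\in\Lambda$.

Put $d=\deg f$. A monomial all of whose exponents are at least $d$ is divisible by the leading monomial of $f$. By the division algorithm, $\kappa[t_1,\dots,t_p]$ is spanned modulo $f$ by monomials having some exponent less than $d$. We conclude by multiplying by $t_1\cdots t_p$, tensoring with $\mathfrak g_0^{\otimes p}$ and symmetrizing. $\square$

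**Proposition 2.2.2.** *Let $J$ be a nonzero homogeneous ideal of $U(\mathfrak n)$.*

1. *The dimension of the part of $U(\mathfrak n)/J$ of height at most $r$ is bounded by a polynomial in $r$.*
2. *For each $m\ge0$, the module $U(\mathfrak n)/\big(J+\sum_iU(\mathfrak n)e_i^{m+1}\big)$ is bounded.*

**Proof.** We may assume that $J$ is proper. Apply Lemma 2.2.1 to a nonzero component $M=\operatorname{gr}J\cap S^p(\mathfrak n)$ of the associated graded ideal for the PBW filtration. By induction on the length of a monomial,
$$S(\mathfrak n)=\operatorname{gr}J+\sum_{j<p}S^j(\mathfrak m)\,S(\mathfrak n_0\oplus\mathfrak m_{\le d}).$$
Choose a basis of root vectors of $\mathfrak n_0\oplus\mathfrak m_{\le d}$, ordered so that the imaginary ones come first. Then $U(\mathfrak n)/J$ is spanned by products $y_1\cdots y_jx$, where $j<p$, the $y_i$ are root vectors, and $x$ is an ordered monomial in this finite basis. Counting these products gives 1.

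The module in 2 is a quotient of an integrable lowest weight $\mathfrak g$-module, so real root vectors act on it locally nilpotently. Thus only finitely many ordered monomials in the real root vectors of our basis act nontrivially on the generator. Imaginary root vectors preserve weights, and $y_1\cdots y_j$ has finitely many possible weights. This gives 2. $\square$

### 2.3 Bounded modules

**Notation.** For a $Q$-graded algebra $R$ and an integer $b\ge0$, set
$$\mathfrak L_b=\sum_{|\mu|\notin[-b,0]}R\,R_{[\mu]},\qquad \mathfrak R_b=\sum_{|\mu|\notin[0,b]}R_{[\mu]}\,R,\qquad R_+=\bigoplus_{r\ge1}R_{r\delta}.$$

The following is the finiteness argument for Weyl modules of Chari and Pressley [CP], applied to $\mathfrak n$.

**Proposition 2.3.1.** *For $R=U(\mathfrak n)$, the spaces*
$$R/(\mathfrak L_b+RR_+),\qquad R/(\mathfrak R_b+R_+R),\qquad R_+/\big((\mathfrak L_b\cap R_+)+R_+^2\big)\tag{1}$$
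*are finite dimensional.*

**Proof.** Let $v$ be the class of $1$ in $R/\mathfrak L_b$. It is killed by $\mathfrak n_0[t]$. Let $\alpha$ be a positive root of $\mathfrak g_0$, with $\mathfrak{sl}_2$-triple $e_\alpha,h_\alpha,f_\alpha$, and define
$$\sum_{j\ge0}p_ju^j=\exp\Big(-\sum_{r\ge1}(h_\alpha t^r)\,u^r/r\Big).$$
Garland's identities (see [CP, §1]), written with divided powers, give
$$e_\alpha^{(r)}(f_\alpha t)^{(r)}v=\pm p_rv,\qquad e_\alpha^{(r-1)}(f_\alpha t)^{(r)}v=\pm\sum_{j=0}^{r-1}(f_\alpha t^{r-j})\,p_jv.$$
The left-hand sides vanish for $r>b$.

By the PBW theorem, the third space in (1) is spanned by $t\mathfrak h_0[t]$. By the first identity, $h_\alpha t^r$ vanishes in it for $r>b$.

In the first space, the second identity gives $(f_\alpha t^r)v=0$ for $r>b$. These elements $f_\alpha t^r$ span an ideal of finite codimension in $t\mathfrak n_0^-[t]$. So the first space is spanned by monomials of length at most $b$ in finitely many root vectors.

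For the second space, apply the anti-automorphism of $R$ that is $-1$ on $\mathfrak n$. Then repeat the last argument with $e_\alpha t^r$ and $f_\alpha t^{r+1}$ exchanged and $h_\alpha$ replaced by $-h_\alpha$. $\square$

## 3 The algebra $\mathcal U_q^+(\mathfrak g)$

### 3.1 Background

The algebra $U$ is $Q$-graded, with $E_i$ in degree $\alpha_i$, and $\dim U_\gamma=\dim U(\mathfrak n)_\gamma$ for all $\gamma$ [Lu, §33.1]. In particular $\operatorname{GKdim}U=\infty$.

Let $B=U\rtimes\mathbb C[Q_0]$ be the Borel subalgebra of the quantum loop algebra. It contains group-like elements $K_\mu$ ($\mu\in Q_0$), with $K_\mu E_iK_\mu^{-1}=q^{(\mu,\alpha_i)}E_i$. Writing $K_i=K_{\alpha_i}$, its Hopf structure is given by
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad S(E_i)=-K_i^{-1}E_i.$$
We regard a weight $U$-module as a $B$-module, with $K_\mu$ acting by $q^{(\mu,\nu)}$ in weight $\nu$. Its $B$-submodules are then exactly its weight submodules.

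The Drinfeld generators $h_{i,r}\in U_{r\delta}$, for $1\le i\le n$ and $r\ge1$, generate a commutative subalgebra $H$ of $U$. The triangular decomposition of $U$ with respect to $Q_0$ ([Be], see also [HJ, §2]) gives
$$U_{[0]}=H+\sum_{|\mu|>0}U_{[-\mu]}U_{[\mu]}.\tag{2}$$

Let $Y$ be a finite dimensional weight module over an algebraically closed field $\Omega\supset\mathbb C$. An *$\ell$-weight* of $Y$ is an $n$-tuple in $1+z\Omega[[z]]$ that is a joint eigenvalue of the series
$$\psi_i(z)=\exp\Big((q_i-q_i^{-1})\sum_{r\ge1}h_{i,r}z^r\Big),\qquad q_i=q^{(\alpha_i,\alpha_i)/2}.$$

**Proposition 3.1.1** ([FR], [HJ, §3]). *The components of an $\ell$-weight are rational functions of $z$. The $\ell$-weights of $Y\otimes Y'$ are the products of an $\ell$-weight of $Y$ and an $\ell$-weight of $Y'$.*

This holds for all finite dimensional weight $B$-modules. Indeed, $B$ contains the Drinfeld generators $x^+_{i,r}$ ($r\ge0$) and $x^-_{i,1}$. Up to nonzero constants independent of $r$, one has $x^+_{i,r+1}=[h_{i,1},x^+_{i,r}]$, and $[x^+_{i,r},x^-_{i,1}]$ is the coefficient of $z^{r+1}$ in $K_i\psi_i(z)$. So these coefficients satisfy a linear recurrence on $Y$. Multiplicativity follows from the triangular form of $\Delta(h_{i,r})$ [Da].

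### 3.2 Specialization at $q=1$

Since $q$ is transcendental, there is a valuation ring $\mathcal V$ of $\mathbb C$ dominating $\mathbb Q[q]_{(q-1)}$. Its residue field $\kappa$ has characteristic zero. Let $U_{\mathcal V}$ be the $\mathcal V$-subalgebra generated by the $E_i$. Its homogeneous components are finitely generated and torsion-free, hence free. The algebra $U_{\mathcal V}\otimes\kappa$ is a quotient of $U(\mathfrak n)$ with the same graded dimension, so the two are equal.

For a homogeneous subspace $Y\subset U$, let $\overline Y\subset U(\mathfrak n)$ be the image of $Y\cap U_{\mathcal V}$. It has the same graded dimension as $Y$. The operation preserves inclusions, and $\overline Y\,\overline{Y'}\subset\overline{YY'}$.

**Proof of Theorem A.** Fix a group ordering of $Q$ refining the height. The leading components of the elements of $J$ span a nonzero homogeneous ideal $J'$, and $U/J'$ has the same growth as $U/J$. Now apply Proposition 2.2.2(1) to $\overline{J'}$. $\square$

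**Corollary 3.2.1.** *Every nonzero ideal $J$ of $U$ contains a nonzero homogeneous ideal.*

**Proof.** The largest homogeneous ideal in $J$ is the kernel of the map $U\to(U/J)\otimes\mathbb C[Q]$ sending $x\in U_\gamma$ to $x\otimes e^\gamma$. The target has finite Gelfand–Kirillov dimension, so this map is not injective. $\square$

From now on, $\mathfrak L_b$ and $\mathfrak R_b$ refer to $R=U$. Put $M_b=U/\mathfrak L_b$. By (2), its weight zero component is the commutative algebra $Z_b=H/(H\cap\mathfrak L_b)$, which acts on $M_b$ by right multiplication.

**Proposition 3.2.2.** *The algebra $Z_b$ is finitely generated, $M_b$ is a finitely generated right $Z_b$-module, and $U/\mathfrak R_b$ is a finitely generated left $H$-module.*

**Proof.** In each degree, the subspaces factored out in (1) are sums of products $R_\gamma R_{\gamma'}$, over sets of pairs that do not depend on $R$. By specialization, the three spaces are no larger for $R=U$ than for $R=U(\mathfrak n)$. So they are finite dimensional.

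Let $H_+=H\cap U_+$. By (2), $U_+\subset H_++(\mathfrak L_b\cap\mathfrak R_b)$. The three spaces are therefore $M_b/M_bH_+$, the quotient of $U/\mathfrak R_b$ by the left action of $H_+$, and the space of indecomposable elements of $Z_b$. The graded Nakayama lemma concludes the proof. $\square$

### 3.3 Twisted adjoint actions

For $a\in(\mathbb C^\times)^{n+1}$, let $\theta_a$ be the Hopf automorphism of $B$ that fixes each $K_\mu$ and sends $E_i$ to $a_iE_i$. Given $a$ and $a'$, the formula $u\cdot x=\sum\theta_a(u_{(1)})\,x\,\theta_{a'}(Su_{(2)})$ defines an action of $B$ on $U$. For $x$ of weight $\nu$ it reads
$$E_i\cdot x=a_iE_ix-a_i'q^{(\alpha_i,\nu)}xE_i,\qquad K_i\cdot x=q^{(\alpha_i,\nu)}x.\tag{3}$$
This action passes to $A=U/J$ for any weight ideal $J$. We denote the resulting module by $A_{a,a'}$.

**Lemma 3.3.1.**

1. *Multiplication $A_{a,a'}\otimes A_{a',a''}\to A_{a,a''}$ is $B$-linear. The twist of $A_{1,a'}$ by $\theta_a$ is $A_{a,aa'}$.*
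2. *For $y\in U$ and $x\in A_{1,a}$, one has $yx=\sum(y_{(1)}\cdot x)\,\theta_a(y_{(2)})$, where $\Delta(y)\in B\otimes U$.*
3. *$\operatorname{GKdim}\big(B/\operatorname{Ann}_BA_{a,a'}\big)\le2\operatorname{GKdim}A+n$, for all $a,a'$.*

**Proof.** Part 1 follows from (3), and part 2 from the antipode axiom. For 3, a word of length at most $r$ in the $E_i$ and $K_i^{\pm1}$ acts as a linear combination of operators $x\mapsto y\,(K_\mu\cdot x)\,y'$. Here $y,y'\in A$ are words of length at most $r$ in the $E_i$, and $\mu$ ranges over a set of size $O(r^n)$. $\square$

**Definition 3.3.2.** For $m\ge1$, let $\tau=\tau(m)$ be given by $\tau_i=q^{-m(\alpha_i,\alpha_i)}$. We denote by $U(m)$ the submodule of $U_{1,\tau}$ generated by $1$. Its image in a factor algebra $A$ of $U$ is denoted by $A(m)$.

The subspace $U(m)$ is homogeneous. By (3), $E_i\cdot1$ is a nonzero multiple of $E_i$, and $E_i^{m+1}\cdot1=0$. The next statement is the standard realization of the dual of the integrable module $V(m\rho)$ inside $U$. It uses the nondegenerate pairing between $U$ and the negative part $U^-$, generated by the $F_i$.

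**Proposition 3.3.3** ([JL], [Jo, §7.1]). *The $U$-module $U(m)$ is isomorphic to the graded dual of $V(m\rho)$. It contains every element of $U$ orthogonal to the two-sided ideal of $U^-$ generated by the $F_i^{m+1}$. In particular $U=\bigcup_mU(m)$.*

The usual argument does not depend on the type of $\mathfrak g$. The operators (3), together with the skew derivations $r_i'$ of [Ja, Chapter 6], make $U$ the graded dual of the Verma module of highest weight $m\rho$. Its submodule generated by $1$ is the orthogonal of $\sum_iU^-F_i^{m+1}$.

**Lemma 3.3.4.** *For homogeneous $x,y\in U(m)$, there is $\lambda\in\mathbb C^\times$ such that $yx-\lambda xy$ is a sum of products $x'y'$, with $x',y'\in U(m)$ homogeneous and $y'$ of smaller height than $y$.*

**Proof.** For $u\in B$ we have $\Delta(u\cdot1)=\sum u_{(1)}\theta_\tau(Su_{(3)})\otimes(u_{(2)}\cdot1)$. So $\Delta(U(m))\subset B\otimes U(m)$. If $y$ has degree $\gamma$, then $\Delta(y)$ is $K_\gamma\otimes y$ plus terms whose second factor has smaller height. Now apply Lemma 3.3.1(2). $\square$

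**Proposition 3.3.5.** *If $J$ is a nonzero weight ideal and $A=U/J$, then $A(m)$ is bounded.*

**Proof.** By Corollary 3.2.1 we may assume that $J$ is homogeneous. The annihilator $J'$ of $A_{1,\tau}$ in $U$ is then homogeneous. It is nonzero, because $U/J'$ has finite Gelfand–Kirillov dimension by Theorem A and Lemma 3.3.1(3).

Now $A(m)$ is a quotient of $U/(J'+\sum_iUE_i^{m+1})$. By specialization, every degree occurring in this module occurs in $U(\mathfrak n)/(\overline{J'}+\sum_iU(\mathfrak n)e_i^{m+1})$. The latter is bounded by Proposition 2.2.2(2). $\square$

## 4 Prime factors of $\mathcal U_q^+(\mathfrak g)$

Throughout this section, $P$ is a nonzero prime ideal of $U$, and $A=U/P$. We show that each $A(m)$ spans a finite dimensional space over the extended centroid of $A$.

### 4.1 The extended centroid

We recall some facts from [Ma] and [BMM, Chapter 2]. The extended centroid $C$ of the prime ring $A$ is the field of classes of $A$-bimodule maps from nonzero ideals of $A$ to $A$. The central closure $CA$ is a prime ring with centre $C$. If $A$ has a faithful simple module, then $C$ embeds in the endomorphism ring of that module.

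Martindale's lemma states the following. If $a_1,\dots,a_r\in CA$ are linearly independent over $C$, and $b_1,\dots,b_r\in CA$ satisfy $\sum_ja_jyb_j=0$ for all $y\in A$, then all $b_j$ vanish. By induction on $N$, it gives the next statement.

**Lemma 4.1.1.** *If $\sum_ka_{k,1}\otimes\dots\otimes a_{k,N}$ is a nonzero element of the $N$-th tensor power of $CA$ over $C$, there are $y_1,\dots,y_{N-1}\in A$ with*
$$\sum_ka_{k,1}\,y_1\,a_{k,2}\cdots y_{N-1}\,a_{k,N}\ne0.$$

### 4.2 Prime weight ideals

Assume in this subsection that $P$ is a weight ideal. The torus $\operatorname{Hom}(Q_0,\mathbb C^\times)$ acts on $A$, hence on $C$ and on $CA$. Let $C_0$ be its fixed field in $C$. Then $C_0A$ is $Q_0$-graded, and the actions (3) extend $C_0$-linearly to it.

Elements of $C_0A$ that have the same weight and are independent over $C_0$ are also independent over $C$. Indeed, a shortest relation over $C$, normalized to have one coefficient equal to $1$, is fixed by the torus.

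**Theorem 4.2.1.** *For every $m\ge1$, the space $C_0A(m)$ is finite dimensional over $C_0$.*

**Proof.** Suppose that it is infinite dimensional. We view it as a module over $C_0\otimes U$ through the action with parameters $(1,\tau)$. It is cyclic, and it is bounded by Proposition 3.3.5.

Among its weight submodules of finite codimension, choose one, $X$, with as few weights as possible. Then $X\ne0$. Also $X$ is finitely generated, as it has finite codimension in a cyclic module over a finitely generated algebra. Choose a weight $\mu$ of $X$ with $|\mu|$ maximal, and an integer $b$ such that $|\nu|\ge|\mu|-b$ for all weights $\nu$ of $X$. Then $\mathfrak L_b$ kills $X_\mu$, so $X_\mu$ is a module over $C_0\otimes Z_b$.

**Observation 1.** *There is $v\in X_\mu$ whose annihilator in $C_0\otimes Z_b$ is a prime ideal $\mathfrak p$ such that $Z=(C_0\otimes Z_b)/\mathfrak p$ is not algebraic over $C_0$.*

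**Proof of Observation 1.** By Proposition 3.2.2, $U=\mathfrak R_b+\sum_{j=1}^rHu_j$ for some homogeneous $u_j$. The elements of $\mathfrak R_b\cdot X$ have no component of weight $\mu$. Since $X$ is finitely generated, it follows that $X_\mu$ is a finitely generated $(C_0\otimes Z_b)$-module.

Consider the weight submodule
$$X'=\{x\in X\mid(u\cdot x)_\mu=0\text{ for all }u\in U\}.$$
It is the kernel of the map $X\to X_\mu^r$ given by $x\mapsto((u_j\cdot x)_\mu)_j$, and $\mu$ is not one of its weights. By the choice of $X$, it has infinite codimension. Hence $X_\mu$ is infinite dimensional.

As $C_0\otimes Z_b$ is a finitely generated commutative algebra, the support of $X_\mu$ has a component of positive dimension. We take for $\mathfrak p$ the corresponding associated prime. $\square$

Let $M=M_b\otimes_{Z_b}Z$, with weights shifted so that its generator has weight $\mu$. It is a finitely generated $Z$-module with a commuting action of $B$. The rule $\pi(u\otimes z)=u\cdot(zv)$ defines a $B$-linear and $C_0$-linear map $\pi:M\to X$.

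Put $g=2\operatorname{GKdim}A+n$, which is finite by Theorem A, and fix an integer $N>g$. Let $M^{(j)}$ be the twist of $M$ by $\theta_\tau^{\,j-1}$, and set
$$T=M^{(1)}\otimes_{C_0}\dots\otimes_{C_0}M^{(N)},\qquad Z^{\otimes N}=Z\otimes_{C_0}\dots\otimes_{C_0}Z.$$
By Lemma 3.3.1(1), the map
$$\Pi:T\to(C_0A)_{1,\tau^N},\qquad x_1\otimes\dots\otimes x_N\mapsto\pi(x_1)\cdots\pi(x_N),$$
is $B$-linear. Let $\mathfrak a=\operatorname{Ann}_BA_{1,\tau^N}$. Then $\Pi(\mathfrak aT)=0$, and $\operatorname{GKdim}(B/\mathfrak a)\le g$ by Lemma 3.3.1(3). Note that $\mathfrak aT$ is a $Z^{\otimes N}$-submodule of $T$.

**Observation 2.** *The $Z^{\otimes N}$-module $T/\mathfrak aT$ is faithful.*

**Proof of Observation 2.** Suppose that $f=\sum_kz_{k,1}\otimes\dots\otimes z_{k,N}$ satisfies $fT\subset\mathfrak aT$. Then $\Pi(fT)=0$, so
$$\sum_k(u_1\cdot z_{k,1}v)\cdots(u_N\cdot z_{k,N}v)=0\qquad\text{for all }u_1,\dots,u_N\in B.\tag{4}$$
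Given $y_1,\dots,y_{N-1}\in U$, consider
$$\sum_k(z_{k,1}v)\,y_1\,(z_{k,2}v)\cdots y_{N-1}\,(z_{k,N}v).$$
Use Lemma 3.3.1(2) to move the inserted elements to the right, one factor at a time. The elements of $B$ that appear in this process do not depend on $k$. So the result is a sum of expressions (4), each multiplied on the right by an element of $A$. It is therefore zero.

By Lemma 4.1.1, $\sum_kz_{k,1}v\otimes\dots\otimes z_{k,N}v$ vanishes in the tensor power over $C$. The map $z\mapsto zv$ is injective on $Z$ and takes values in a single weight space. So it sends a $C_0$-basis of $Z$ to a $C$-independent family. Hence $f=0$. $\square$

**Back to the proof of Theorem 4.2.1.** Choose an algebraically closed field $\Omega\supset C_0$ and $C_0$-embeddings $\iota_1,\dots,\iota_N:Z\to\Omega$ whose images are algebraically independent over $C_0$. Put
$$Y_j=M^{(j)}\otimes_{Z,\iota_j}\Omega,\qquad Y=Y_1\otimes_\Omega\dots\otimes_\Omega Y_N.$$
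These are finite dimensional weight modules. A faithful finitely generated module over a commutative ring has nonzero fibre at every point, so $Y/\mathfrak aY\ne0$ by Observation 2. Let $\Sigma$ be a simple quotient of $Y/\mathfrak aY$.

The module $Y_j$ is generated by an eigenvector of $H$. On this vector, $h_{i,r}$ acts by a nonzero complex multiple of $\iota_j(h_{i,r})$. The $h_{i,r}$ generate $Z$ over $C_0$, so these eigenvalues are not all algebraic over $C_0$. By Proposition 3.1.1, some component of the $\ell$-weight of the generator has a zero or pole $\xi_j$ that is transcendental over $C_0$. This $\xi_j$ is algebraic over $\iota_j(Z)$. In particular, $\xi_1,\dots,\xi_N$ are algebraically independent over $\mathbb C$.

**Observation 3.** *Each $\xi_j$ is a zero or pole of a component of some $\ell$-weight of $\Sigma$.*

**Proof of Observation 3.** Write $Y=Y'\otimes Y_j\otimes Y''$. The surjection $Y\to\Sigma$ gives a nonzero homomorphism
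$$Y_j\to(Y')^\vee\otimes\Sigma\otimes(Y'')^\vee,$$
where $\vee$ denotes the appropriate left or right dual. It does not kill the generator of $Y_j$. So the $\ell$-weight of this generator is a product of $\ell$-weights of the three factors on the right.

The two outer factors are defined over the algebraic closure $\Omega'$ of the field generated by the $\iota_k(Z)$ with $k\ne j$. The zeros and poles of their $\ell$-weights therefore lie in $\Omega'$. Since $\xi_j\notin\Omega'$, it must come from $\Sigma$. $\square$

Let $R$ be the image of the $\mathbb C$-algebra $B$ in $\operatorname{End}_\Omega\Sigma$. It spans $\operatorname{End}_\Omega\Sigma$ over $\Omega$, so it is a prime PI ring whose centre lies in $\Omega$. Let $\mathbb F$ be the fraction field of this centre. By Posner's theorem, $\mathbb FR$ is finite dimensional over $\mathbb F$. Thus the eigenvalues of all $h_{i,r}$ on $\Sigma$ are algebraic over $\mathbb F$. By Observation 3, so are $\xi_1,\dots,\xi_N$. Hence
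$$N\le\operatorname{trdeg}_{\mathbb C}\mathbb F\le\operatorname{GKdim}R\le\operatorname{GKdim}(B/\mathfrak a)\le g.$$
This contradicts the choice of $N$. $\square$

### 4.3 Arbitrary prime ideals

**Theorem 4.3.1.** *For every nonzero prime ideal $P$ and every $m\ge1$, the space $CA(m)$ is finite dimensional over $C$.*

**Proof.** Let $P'$ be the largest weight ideal contained in $P$. It is nonzero by Corollary 3.2.1. It is prime, because it is graded-prime and $Q_0$ can be totally ordered. Put $A'=U/P'$, and let $C_0'$ be the field attached to $A'$ in Section 4.2.

For $c\in C_0'$, the set $J_c=\{a\in A'\mid ca\in A'\}$ is a nonzero weight ideal. So it is not contained in $P/P'$. If $a\in J_c\cap(P/P')$, then $(ca)J_c=a(cJ_c)\subset P/P'$, whence $ca\in P/P'$. Thus multiplication by $c$ induces a bimodule map on the nonzero image of $J_c$ in $A$. It defines an element $\bar c\in C$.

By Theorem 4.2.1, there are $x_1,\dots,x_r\in U(m)$ such that every $x\in U(m)$ satisfies a relation $x=\sum_jc_jx_j$ in $C_0'A'$, with $c_j\in C_0'$. The weight ideal $\bigcap_jJ_{c_j}$ is nonzero, so it has nonzero image in $A$. This image annihilates $x-\sum_j\bar c_jx_j$. Hence $x=\sum_j\bar c_jx_j$ in $CA$. $\square$

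### 4.4 Noetherianity

We use the following criterion, which is the standard tool for quantized coordinate rings.

**Proposition 4.4.1** ([BG, Proposition I.8.17]). *Let $R$ be an algebra over a field $\Bbbk$, generated by $x_1,\dots,x_r$. Suppose that for all $j<i$ there is $\lambda_{ij}\in\Bbbk^\times$ with*
$$x_ix_j-\lambda_{ij}x_jx_i\in\sum_{k<j}\ \sum_{l=1}^r(\Bbbk x_kx_l+\Bbbk x_lx_k).$$
*Then $R$ is noetherian.*

**Proof of Theorem B.** List a homogeneous basis of $U(1)$ in order of nondecreasing height. Discard each element whose image in $CA$ is a $C$-linear combination of the images of earlier ones. By Theorem 4.3.1, finitely many elements $x_1,\dots,x_r$ remain, and they form a basis of $CA(1)$. They generate $CA$ over $C$, since each $E_i$ lies in $U(1)$.

A homogeneous element of $U(1)$ of smaller height than $x_j$ has its image in $\sum_{k<j}Cx_k$. So Lemma 3.3.4, applied with $y=x_j$ and $x=x_i$, gives the relations of Proposition 4.4.1. Hence $CA$ is noetherian.

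The subring $A$ inherits the ascending chain conditions on annihilators. A direct sum of one-sided ideals of $A$ stays direct after multiplication by $C$, because finitely many elements of $C$ have a common nonzero ideal of denominators. So $A$ has finite uniform dimension on each side, and $A$ is Goldie.

Suppose now that $P$ is primitive. A faithful simple $A$-module has countable dimension over $\mathbb C$, so its endomorphism ring is $\mathbb C$. Hence $C=\mathbb C$, and $A=CA$ is noetherian. The algebra presented by the finitely many relations among the $x_j$ found above is also noetherian, by Proposition 4.4.1. Its quotient $A$ is therefore finitely presented. Since $U$ is finitely generated, so is the ideal $P$. $\square$

**Corollary 4.4.2.** *The algebra $U$ satisfies the ascending chain condition on prime ideals, and every prime ideal of $U$ is an intersection of primitive ideals.*

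**Proof.** A proper factor of a prime Goldie algebra has Gelfand–Kirillov dimension smaller by at least one [KL, Chapter 3]. Together with Theorems A and B, this gives the first statement.

The Jacobson radical of a complex algebra of countable dimension is nil [Am]. Neither the domain $U$ nor a prime Goldie ring has a nonzero nil ideal. This gives the second statement. $\square$

## 5 The quasi-$R$-matrix in a prime factor

### 5.1 Polynomiality

Let $(V,\varpi)$ be a finite dimensional simple module of type 1 over the quantum loop algebra. It remains simple over $B$ [HJ, §3]. Let $\Theta_\gamma\in U^-_{-\gamma}\otimes U_\gamma$ be the canonical element of the pairing, and set
$$L=L_V(z)=\sum_\gamma z^{\operatorname{ht}\gamma}(\varpi\otimes1)(\Theta_\gamma),\qquad X_i^\pm=\varpi(E_i)\otimes1+z\,\varpi(K_i)^{\pm1}\otimes E_i.$$
Fix a basis of $V$ consisting of vectors of weights $\mu_a$. The entry $L_{ab}$ has coefficients of weight $\mu_b-\mu_a$, and $L$ has constant term $1$. The standard identities for $\Theta$ ([Ja, 7.1 and 7.4]; see [Lu, Chapter 4] for Kac–Moody algebras) become
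$$X_i^+L=LX_i^-,\qquad\Delta(L_{ac})=\sum_bL_{ab}K_{\mu_c-\mu_b}\otimes L_{bc}.\tag{5}$$
We keep the notation $P$, $A$, $C$ of Section 4, and use the same letters for the images of $L$ and $X_i^\pm$ modulo $P$.

**Lemma 5.1.1.** *An element $Y\in(\operatorname{End}V\otimes CA)[[z]]$ that commutes with all the $X_i^-$ belongs to $C[[z]]$.*

**Proof.** The commutant of $\varpi(U)$ in $\operatorname{End}V$ is graded by weights. An element of nonzero weight in it is nilpotent, and its kernel is a $B$-submodule, so it is zero. An element of weight zero is a scalar, by Schur's lemma. Hence the constant term of $Y$ has the form $1\otimes y$.

Let $r\ge1$ be minimal with $\varpi(E_i)^r=0$. By the $q$-binomial formula,
$$(X_i^-)^r=\lambda z\,\varpi(E_i^{r-1}K_i^{-1})\otimes E_i+O(z^2),\qquad\lambda\in\mathbb C^\times.$$
Since $Y$ commutes with this element, $y$ commutes with $E_i$. This holds for all $i$, so $y\in C$. We now repeat the argument with $z^{-1}(Y-y)$. $\square$

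**Theorem 5.1.2.** *The series $c\in C[[z]]$ such that $cL\in(\operatorname{End}V\otimes CA)[z]$ form a free $C[z]$-module of rank one. It has a unique generator $c_V$ with constant term $1$.*

**Proof.** Choose $m\ge1$ with $\varpi(F_i)^{m+1}=0$ for all $i$. Under the pairing, the homogeneous components of $L_{ab}$ are the restrictions to the spaces $U^-_{-\gamma}$ of a matrix coefficient of $V$. By Proposition 3.3.3, they lie in $U(m)$.

So, modulo $P$, all coefficients of $L$ lie in $D=\operatorname{End}V\otimes CA(m)$. This is a finite dimensional $C$-space by Theorem 4.3.1. The equations $X_i^+Y=YX_i^-$, for $Y\in D[[z]]$, form a finite homogeneous linear system with coefficients in $C[z]$. It has the nonzero solution $L$. Therefore it has a nonzero solution $L'\in D[z]$.

The series $L^{-1}L'$ commutes with all the $X_i^-$. By Lemma 5.1.1, $L'=cL$ for some $0\ne c\in C[[z]]$. Thus the module in the statement is nonzero.

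Let $\varphi$ be a $C$-linear form on $\operatorname{End}V\otimes CA$ with $\varphi(1)=1$. The map $c\mapsto c\,\varphi(L)$ embeds our module in $C[z]$, so the module is free of rank one. If $c$ belongs to it and $c(0)=0$, then $c/z$ also belongs to it. Hence a generator has nonzero constant term. $\square$

### 5.2 The difference equation

Fix $s\in\mathbb C$ with $s^{\operatorname{ht}\delta}=q^{-2(\rho,\delta)}$.

**Proposition 5.2.1.** *The series $c_V(sz)/c_V(z)$ belongs to $C(z)$.*

**Proof.** We first compute in $B[[z]]$. The antipode axiom and (5) give
$$\sum_bL_{ab}K_{\mu_c-\mu_b}S(L_{bc})=\delta_{ac}.$$
So $(L^{-1})_{bc}=K_{\mu_c-\mu_b}S(L_{bc})$. Applying $S$ to the displayed identity with $c=a$, we obtain
$$\sum_bS^2(L_{ba})\,(L^{-1})_{ab}=1.$$
The map $S^2$ acts on $U_\gamma$ by $q^{-2(\rho,\gamma)}$, and the degrees occurring in $L_{ba}$ differ by multiples of $\delta$. Hence $S^2(L_{ba}(z))=\lambda_bL_{ba}(sz)$ for some $\lambda_b\in\mathbb C^\times$.

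Now reduce modulo $P$ and put $G=c_VL$. The last identity becomes
$$\frac{c_V(sz)}{c_V(z)}=\sum_b\lambda_b\,G_{ba}(sz)\,(G^{-1})_{ab}(z).\tag{6}$$
The ring $CA[z]$ is prime and noetherian by Theorem B. The matrix $G$ has entries in this ring, and it is regular because it is invertible as a power series. By Goldie's theorem, there is a nonzero $d\in CA[z]$ such that $G^{-1}d$ is polynomial.

By (6), $\big(c_V(sz)/c_V(z)\big)\,d(z)$ is a polynomial. We conclude by applying a $C$-linear form on $CA$ that does not kill all the coefficients of $d$. $\square$

Theorem 5.1.2 and Proposition 5.2.1 together prove Theorem C. Since $s$ is not a root of unity, the rational function $c_V(sz)/c_V(z)$ determines $c_V$.

## 6 Some explicit prime ideals

### 6.1 The ideals attached to the Weyl group

For $w\in W$, let $I_w$ be the homogeneous ideal whose intersection with each $U(m)$ is the orthogonal of the Demazure module $V_w(m\rho)\subset V(m\rho)$. It is the kernel of one of Feigin's homomorphisms from $U$ to a quantum affine space, so it is completely prime [Br]. In finite type, these ideals are all the torus-invariant primes, and they are the ones counted by Cauchon diagrams [Go, Me].

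The next proposition locates them in affine type. Its proof is the argument of Joseph and Gorelik.

**Proposition 6.1.1.** *A homogeneous prime ideal $P$ equals some $I_w$ if and only if every $A(m)$ is finite dimensional over $\mathbb C$.*

**Proof.** Demazure modules are finite dimensional, which gives one implication.

Conversely, suppose that every $A(m)$ is finite dimensional. Then each nonzero homogeneous submodule of $A(m)$ contains a nonzero homogeneous element $x$ killed by all the $E_i$. If $x$ has degree $\gamma$, then (3) gives $E_ix=q^{(\alpha_i,\gamma-2m\rho)}xE_i$. So $x$ is normal, hence regular in $A$.

Let $x'\in A(m')$, of degree $\gamma'$, be another such element. Comparing the two commutation rules between $x$ and $x'$ gives
$$(m\rho-\gamma,\ m'\rho-\gamma')=mm'(\rho,\rho).$$
Taking $x'=x$, we get $m\rho-\gamma=w(m\rho)$ for some $w\in W$, by [Ka, Proposition 11.4]. In general we then get $(w\rho,w'\rho)=(\rho,\rho)$, which forces $w=w'$.

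So there is a single $w$ such that, for every $m$, the socle of $A(m)$ is the line of degree $m(\rho-w\rho)$. Dually, the $U$-submodule $A(m)^*$ of $V(m\rho)$ is generated by the extremal vector attached to $w$. Thus $P\cap U(m)=I_w\cap U(m)$ for all $m$, and $P=I_w$. $\square$

### 6.2 Type $A_1^{(1)}$

Here commuting variables satisfy the quantum Serre relations. So $A=\mathbb C[E_0,E_1]$ is the factor of $U$ by a homogeneous prime ideal $P$.

By (3), $A(1)$ is spanned by the monomials $E_0^aE_1^b$ with $-1\le a-b\le1$. It is infinite dimensional over $\mathbb C$, so $P$ is none of the $I_w$. The field $C_0$ is $\mathbb C(E_0E_1)$, and $C_0A(1)$ has basis $1,E_0,E_1$, in agreement with Theorem 4.2.1.

Let $V$ be the two-dimensional module in which $E_1$ and $E_0$ act by the upper and lower triangular matrix units. Put $\varepsilon=q-q^{-1}$ and $\zeta=\varepsilon^2z^2E_0E_1$. Solving the first equation of (5), and then applying (6) with $s=q^{-2}$, gives
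$$c_V(z)L_V(z)=\begin{pmatrix}1&-\varepsilon zE_0\\-\varepsilon zE_1&1\end{pmatrix},\qquad\frac{c_V(q^{-2}z)}{c_V(z)}=\frac{1-q^{-2}\zeta}{1-\zeta}.$$
The series $c_V$ depends only on $\zeta$, and the substitution $z\mapsto q^{-2}z$ multiplies $\zeta$ by $q^{-4}$. The zero and the pole on the right lie in different orbits of this substitution. So $c_V$ is not rational, and the central series in Theorem C cannot be replaced by a polynomial.
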